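\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title{Limits of ramification points via resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esteves, Medeiros and Sousa used foliations to find the limit of the
ramification points of a linear system along a Zeuthen family of plane
curves of any kind. We prove their formula, under the same hypotheses,
by computing the initial coefficient of one resultant.
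\end{abstract}

\maketitle

\section{Introduction}

\begin{subsct}
{\bf The problem.} Suppose that reduced plane curves, with equation
$$
F(t)=F_0+F_1t+F_2t^2+\cdots,
$$
degenerate to a curve with a multiple component. Where do their
tangent lines go? Where do their flexes go, or the ramification points
of any other linear system? The answers depend on more than $F_0$. The
classical case is that of \emph{Zeuthen families}, where $F_0=E^2A$
with $E$ and $A$ square-free and coprime. Zeuthen \cite{Z} met the first
few kinds of these families in his work on characteristic numbers, a
subject to which van Gastel \cite{vG} returned with conormal schemes.

Katz studied the tangents and flexes of curves degenerating to a
multiple curve in \cite{K1}. In \cite{K2} he read the limit of the dual
curves off the initial coefficient of a discriminant, using Puiseux
expansions. His formula requires a regularity condition that Zeuthen
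families need not satisfy.

Esteves, Medeiros and Sousa solved the problem for all Zeuthen families
with reduced generic curve, and all linear systems that remain
nondegenerate on the components of the special curve; see \cite{EMS},
Thm.~7.5. They construct a family of foliations adapted to each
component, compare these families with one another, and assemble the
results by means of Esteves's theorem on limits of Cartier divisors,
\cite{E}, Thm.~4.1. Later Sousa \cite{S} extended Katz's method to
nonregular families. He obtained a second proof, and a generalization,
of the formula for dual curves, which is the case of a pencil of lines.
For limits of dual varieties in any dimension, see the recent work of
Borovik and Briand \cite{BB}.

Here we give a short proof of the whole of \cite{EMS}, Thm.~7.5, stated
below as Theorem~\ref{main}. The formula for dual curves follows, as
Corollary~\ref{dual}.
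\end{subsct}

\begin{subsct}
{\bf The method.} Let $f(x,y,t)=0$ be an affine equation of the family,
and solve it for $y$ as a Puiseux series $\xi$ in $t$, with coefficients
algebraic in $x$. By the chain rule, the Wronskian that defines the
ramification scheme takes at $y=\xi$ the value
$$
f_y(\xi)^{\binom{r+1}{2}}\cdot
(\text{an ordinary Wronskian with respect to }x),
$$
where $r$ is the rank of the linear system. The second factor does not
vanish at $t=0$. So all that has to be found is the initial coefficient
of $f_y(\xi)$, which does not involve the linear system. Along a double
component we complete the square, $f=b(q^2+t^nh)$, and differentiate
once. This gives the initial coefficient for all $n$ at the same time,
with no need to compute $\xi$. The product over all $\xi$ is a
resultant, whose initial coefficient is the equation of a general
projection of the limit cycle.

The use of a general projection and of Puiseux roots is due to Katz
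\cite{K2}, and the closest earlier argument is Sousa's. The completed
square is that of \cite{EMS}, Lemma~7.1, where it serves to build the
adapted foliations; we include its proof. We add two observations to
these ideas. The factorization above reduces every linear system to the
study of $f_y$. And the single differentiation replaces both the
generalized formal discriminants and the repeated Newton polygon steps
of \cite{S}, Section~2 and Lemma~3.6.

No result of the papers above is assumed. Beyond basic algebra, we use
two textbook facts.
\begin{itemize}
\item[(NP)] If $K$ is an algebraically closed field of characteristic
zero, then $\bigcup_{s\geq1}K((t^{1/s}))$ is algebraically closed
(Newton--Puiseux; \cite{W}, Ch.~IV, \S3).
\item[(Wr)] Finitely many elements of a differential field have nonzero
Wronskian if and only if they are linearly independent over the
constants (\cite{Kap}, Ch.~III).
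\end{itemize}
\end{subsct}

\begin{subsct}
{\bf Outline.} Section~\ref{prelim} recalls ramification schemes and
resultants. Section~\ref{families} reduces the computation of the limit
to that of the initial coefficients of $f_y$. Section~\ref{zeuthen}
finds these coefficients for Zeuthen families.
\end{subsct}

\section{Wronskians and resultants}\label{prelim}

Throughout, $k$ is an algebraically closed field of characteristic zero,
$r\geq0$ is an integer and $N:=\binom{r+1}{2}$. A \emph{form} is a
homogeneous polynomial in $X_0,X_1,X_2$. Forms are denoted by capital
letters, and their dehomogenizations by the corresponding small letters:
$g:=G(x,y,1)$. Subscripts $x$ and $y$ indicate partial derivatives. We
write $\alpha\sim\beta$ if $\alpha=c\beta$ for some $c\in k^\times$. In
this section $L$ is any field containing $k$.

\begin{subsct}
{\bf Ramification schemes.} For a derivation $\partial$ of a commutative
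ring and a row $v=(v_0,\dots,v_r)$ of elements of the ring, put
$W_\partial(v):=\det(\partial^iv_j)_{0\leq i,j\leq r}$. For each $c$ in
the ring, the Leibniz rule and row operations give
\begin{equation}\label{scale}
W_{c\partial}(v)=c^NW_\partial(v)\quad\text{and}\quad
W_\partial(cv)=c^{r+1}W_\partial(v).
\end{equation}
For $g\in L[x,y]$, put
$$
D_g:=g_y\partial_x-g_x\partial_y\quad\text{and}\quad W_g(v):=W_{D_g}(v).
$$

Let $G$ be a nonzero form over $L$. Let $V$ be an $(r+1)$-dimensional
space of forms of one degree, and $v$ the dehomogenization of a basis.
The \emph{ramification scheme} $R_G(V)\subset\mathbb P^2_L$ is given on
the chart $X_2\neq0$ by
$$
g=W_g(v)=0,
$$
and likewise on the other charts. This description holds in every system
of homogeneous coordinates. Indeed, on the overlap of two charts, $g$
and $v$ change by unit factors. Hence $D_g$, which is the Jacobian
$u\mapsto\partial(u,g)/\partial(x,y)$, changes by a unit factor as a
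derivation of the ring of the curve, and \eqref{scale} applies.
\end{subsct}

\begin{subsct}
{\bf Resultants.} Assume $G(0,1,0)\neq0$. As a polynomial in $y$, the
leading coefficient of $g$ is then the constant $G(0,1,0)$. For
$u\in L[x,y]$, put
$$
\Res(g,u):=\prod_\eta u(\eta)\in L[x].
$$
Here $u(\eta)$ is short for $u(x,\eta)$, and $\eta$ runs with
multiplicity through the roots of $g$ in an algebraically closed field
containing $L(x)$. This product is the determinant of multiplication by
$u$ on the free $L[x]$-module $L[x,y]/(g)$. If it is nonzero, the Smith
normal form shows that $L[x,y]/(g,u)$ has finite dimension over $L$, and
that, up to a factor in $L^\times$,
\begin{equation}\label{char}
\Res(g,u)=\text{the characteristic polynomial of $x$ acting on }
L[x,y]/(g,u).
\end{equation}

For a $0$-cycle $Z=\sum m_z\,z$ on $\mathbb A^2_k$, put
$$
\chi(Z):=\prod_z\big(x-x(z)\big)^{m_z}\in k(x).
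$$
If $Y\subset\mathbb A^2_k$ is a finite scheme, with cycle $[Y]$, then
$\chi([Y])$ is the characteristic polynomial of $x$ acting on the ring
of $Y$. So, for $L=k$, a nonzero resultant satisfies
\begin{equation}\label{reschi}
\Res(g,u)\sim\chi\big([\,g=u=0\,]\big).
\end{equation}
We write $[U\cdot G]$ for the intersection cycle of coprime forms $U$
and $G$ over $k$. We extend $[U\cdot G]$ additively, and $\Res(g,u)$
multiplicatively, to quotients $U$ of forms prime to $G$.
\end{subsct}

\section{Families and branches}\label{families}

\begin{subsct}
{\bf Families and limits.} Let $F(t)=\sum_{i\geq0}F_it^i$, where the
$F_i$ are forms over $k$ of one positive degree and $F_0\neq0$. It
defines a \emph{special curve} $C(0)$ over $k$, and a \emph{generic
curve} $C^\ast$ over $k((t))$, whose equation we denote by $F^\ast$. We
write $f\in k[[t]][x,y]$ for the dehomogenization of $F(t)$. Coordinates
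on $\mathbb P^2_k$ are called \emph{admissible} if $F_0(0,1,0)\neq0$. In
such coordinates the leading coefficient of $f$ in $y$ is a unit of
$k[[t]]$.

A \emph{family of linear systems} $V(t)$ of rank $r$ is a saturated
$k[[t]]$-module, of rank $r+1$, of forms of one degree with coefficients
in $k[[t]]$. In other words, it has a basis of $r+1$ elements that
remain linearly independent at $t=0$, where they span a space $V(0)$.
Let $v$ be the dehomogenized basis, $\bar v$ its value at $t=0$, and
$V^\ast:=V(t)[1/t]$. We say that $V(0)$ is \emph{nondegenerate} on the
components of $C(0)$ if no irreducible factor of $F_0$ divides a nonzero
element of $V(0)$.

The \emph{limit} of a closed subscheme of $\mathbb P^2_{k((t))}$ is the
special fiber of its schematic closure in $\mathbb P^2_{k[[t]]}$. The
limit of $R_{F^\ast}(V^\ast)$ is denoted by $R^0_F(V)$. For a nonzero
series $\alpha$ in $t$, let $\ord\alpha$ be its order and $\ini\alpha$
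its \emph{initial coefficient}, that of $t^{\ord\alpha}$. Put
$\ini0:=0$. Taking initial coefficients is multiplicative.
\end{subsct}

\begin{lemma}\label{special}
Use admissible coordinates. If $\Res(f,W_f(v))\neq0$ and $R^0_F(V)$
misses the line $X_2=0$, then
$$
\ini\Res(f,W_f(v))\sim\chi\big([R^0_F(V)]\big).
$$
\end{lemma}

\begin{proof}
The closure of $R_{F^\ast}(V^\ast)$ is proper over $k[[t]]$, so it
misses $X_2=0$, as its special fiber does. Being proper and affine, it
is finite over $k[[t]]$, and it has no $t$-torsion. Its ring is thus a
free $k[[t]]$-module of finite rank. Let $\psi\in k[[t]][x]$ be the
characteristic polynomial of $x$ on this module. Inverting $t$, we see
from \eqref{char} that $\Res(f,W_f(v))=c\psi$ with $c\in k((t))^\times$.
Setting $t=0$, we see that $\ini\psi=\psi|_{t=0}=\chi([R^0_F(V)])$.
\end{proof}

\begin{subsct}
{\bf Branches.} Let $K$ be an algebraic closure of $k(x)$, and
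$\Omega:=\bigcup_sK((t^{1/s}))$. The derivation $d/dx$ extends to $K$,
with field of constants $k$, and then term by term to $\Omega$.
Wronskians with respect to it will be denoted simply by $W$.

Let $\xi\in\Omega$ be a root of a polynomial $g\in k[[t]][x,y]$.
Differentiating $g(\xi)=0$ gives $g_x(\xi)=-g_y(\xi)\,d\xi/dx$. Hence,
for each $u\in k[[t]][x,y]$,
$$
(D_gu)(\xi)=g_y(\xi)\Big(u_x(\xi)+u_y(\xi)\frac{d\xi}{dx}\Big)
=g_y(\xi)\,\frac{d}{dx}\,u(\xi).
$$
Thus evaluation at $\xi$ turns $D_g$ into $g_y(\xi)\,d/dx$, and
\eqref{scale} yields
\begin{equation}\label{chain}
W_g(v)(\xi)=g_y(\xi)^N\,W(v(\xi)).
\end{equation}

Use now admissible coordinates, and write $F_0=\prod_iP_i^{m_i}$, where
the $P_i$ are square-free and pairwise coprime. By (NP), $f$ splits over
$\Omega$. Its roots $\xi$, listed with multiplicity, are the
\emph{branches} of the family. They have nonnegative order, because the
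leading coefficient of $f$ is a unit. So we may set $t=0$ in the
factorization of $f$. We find that exactly $m_i$ branches lie
\emph{over} each root $\eta\in K$ of $p_i$, in the sense that their
constant term is $\eta$, and that there are no other branches.

By Gauss's lemma, a form vanishes at $\eta$ if and only if it is
divisible by the irreducible factor of $P_i$ of which $\eta$ is a root.
Moreover $(p_i)_y(\eta)\neq0$, as $P_i$ is square-free. In the same way,
$C^\ast$ is geometrically reduced if and only if $f_y(\xi)\neq0$ for
every branch $\xi$.
\end{subsct}

\begin{proposition}\label{reduction}
For each $i$, let $U_i$ be a quotient of forms prime to $P_i$. Assume
that, in all admissible coordinates, for each $i$ and each root $\eta$
of $p_i$,
\begin{equation}\label{hyp}
\prod_{\xi\text{ over }\eta}\ini f_y(\xi)\sim
(p_i)_y(\eta)^{m_i}\,u_i(\eta).
\end{equation}
If $V(0)$ is nondegenerate on the components of $C(0)$, then
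$R_{F^\ast}(V^\ast)$ and the $R_{P_i}(V(0))$ are finite, and
\begin{equation}\label{general}
[R^0_F(V)]=\sum_im_i[R_{P_i}(V(0))]+N\sum_i[U_i\cdot P_i].
\end{equation}
\end{proposition}

\begin{proof}
Take any admissible coordinates, and let $\xi$ be a branch over a root
$\eta$ of $p_i$. By nondegeneracy, the entries of $\bar v(\eta)$ are
linearly independent over $k$. So $W(\bar v(\eta))\neq0$ by (Wr). This
is the constant term of $W(v(\xi))$, and therefore its initial
coefficient. Applying \eqref{chain} to $f$ and to $p_i$, we get
$$
\ini\big(W_f(v)(\xi)\big)=\big(\ini f_y(\xi)\big)^N\,W(\bar v(\eta))
\quad\text{and}\quad
W_{p_i}(\bar v)(\eta)=(p_i)_y(\eta)^N\,W(\bar v(\eta))\neq0.
$$
Multiply over the $m_i$ branches over $\eta$, and use \eqref{hyp}:
$$
\prod_{\xi\text{ over }\eta}\ini\big(W_f(v)(\xi)\big)\sim
W_{p_i}(\bar v)(\eta)^{m_i}\,u_i(\eta)^N\neq0.
$$
Now multiply over all $\eta$ and all $i$:
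\begin{equation}\label{product}
\ini\Res(f,W_f(v))\sim
\prod_i\Res\big(p_i,W_{p_i}(\bar v)\big)^{m_i}\Res(p_i,u_i)^N\neq0.
\end{equation}
As the resultants are nonzero, $R_{F^\ast}(V^\ast)$ and the
$R_{P_i}(V(0))$ are finite off the line $X_2=0$. They are finite on it
too, since the line contains $(0:1:0)$ and so is a component of neither
$C^\ast$ nor $C(0)$.

Let $\Sigma\subset C(0)$ be the finite set made of the points of
$R^0_F(V)$, those of the $R_{P_i}(V(0))$, and those where some $P_i$
meets the numerator or denominator of $U_i$. Choose new coordinates such
that $(0:1:0)$ lies neither on $C(0)$ nor on a line joining two points
of $\Sigma$, and such that $X_2=0$ misses $\Sigma$. They are admissible,
so \eqref{product} holds for them. By Lemma~\ref{special} and
\eqref{reschi}, it says that $\chi$ takes the same value, up to a
constant, on the two sides of \eqref{general}. Since $x$ is injective on
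$\Sigma$, the two sides are equal.
\end{proof}

\section{Zeuthen families}\label{zeuthen}

Assume that $F_0=E^2A$, with $E$ and $A$ square-free and coprime. Let
$E=E_1\cdots E_m$ be a factorization into irreducible forms, and put
$B_j:=F_0/E_j^2$, which is prime to $E_j$.

\begin{definition}[\cite{EMS}, Section~7]\label{type}
The \emph{discriminants} of $F(t)$ along $E_j$ are defined recursively by
$$
\Delta_{n,j}:=B_j^{n-1}F_n-\frac14\sum_{i=1}^{n-1}
\frac{\Delta_{i,j}}{E_j}\cdot\frac{\Delta_{n-i,j}}{E_j}
\qquad(n\geq1).
$$
If $E_j$ divides $\Delta_{1,j},\dots,\Delta_{n-1,j}$, then
$\Delta_{n,j}$ is a form. If in addition $E_j\nmid\Delta_{n,j}$, then
$F(t)$ has \emph{type} $n$ for $E_j$.
\end{definition}

When $j$ is fixed, we write $p$, $b$ and $\delta_i$ for the
dehomogenizations of $E_j$, $B_j$ and $\Delta_{i,j}$.

\begin{lemma}\label{square}
Let $n\geq1$, and suppose that $E_j$ divides
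$\Delta_{1,j},\dots,\Delta_{n-1,j}$. Then there are
$q,h\in k[[t]][x,y,1/b]$ such that
$$
f=b\,(q^2+t^nh),\qquad q|_{t=0}=p,\qquad h|_{t=0}=\delta_n/b^n.
$$
\end{lemma}

\begin{proof}
Put $q:=p+\sum_{i=1}^{n-1}\frac{\delta_i}{2p}\,(t/b)^i$. Both $f/b$ and
$q^2$ have constant term $p^2$. For $1\leq l\leq n$, the coefficient of
$(t/b)^l$ in $f/b$ is $b^{l-1}f_l$. In $q^2$ it is
$\sum_{i=1}^{l-1}\delta_i\delta_{l-i}/(4p^2)$, plus $\delta_l$ if $l<n$.
By Definition~\ref{type}, the difference is $0$ for $l<n$ and $\delta_n$
for $l=n$.
\end{proof}

\begin{theorem}[\cite{EMS}, Thm.~7.5]\label{main}
Let $F(t)=E^2A+F_1t+\cdots$ be as above, with $C^\ast$ geometrically
reduced. Then $F(t)$ has a type $n_j$ for every $E_j$. If $V(t)$ is a
family of linear systems of rank $r\geq0$, with $V(0)$ nondegenerate on
the components of $C(0)$, then $R_{F^\ast}(V^\ast)$ is finite and
\begin{align*}
[R^0_F(V)]={}&2\sum_{j=1}^m[R_{E_j}(V(0))]+[R_A(V(0))]\\
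&+\binom{r+1}{2}\Big([E^2\cdot A]+\sum_{j=1}^m[\Delta_{n_j,j}\cdot E_j]
-\sum_{j=1}^m(n_j-2)[B_j\cdot E_j]\Big).
\end{align*}
\end{theorem}

\begin{proof}
We apply Proposition~\ref{reduction} to the factorization
$F_0=A\,E_1^2\cdots E_m^2$. Take any admissible coordinates.

Over a root $\eta$ of $a$ there is one branch $\xi$. The constant term
of $f_y(\xi)$ is $a_y(\eta)e(\eta)^2\neq0$. So \eqref{hyp} holds for the
factor $A$, with $U=E^2$.

Now fix $j$, and let $\xi$ be one of the two branches over a root $\eta$
of $p$. Let $n$ be as in Lemma~\ref{square}. Since $b(\eta)\neq0$, the
functions $q$, $h$, $q_y$ and $h_y$ can be evaluated at $\xi$, and their
values have nonnegative order. From $f=b(q^2+t^nh)$ and $f(\xi)=0$ we get
\begin{equation}\label{key}
q(\xi)^2=-t^nh(\xi)\quad\text{and}\quad
f_y(\xi)=b(\xi)\big(2q(\xi)q_y(\xi)+t^nh_y(\xi)\big).
\end{equation}
Hence $\ord f_y(\xi)\geq\ord q(\xi)\geq n/2$ or $\ord f_y(\xi)\geq n$;
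in either case $\ord f_y(\xi)\geq n/2$. But $f_y(\xi)\neq0$, because
$C^\ast$ is geometrically reduced. So $n$ is bounded, which means that
the type $n_j$ exists.

Take $n=n_j$. Then $\delta_n(\eta)\neq0$, so the first equation in
\eqref{key} gives
$$
\ord q(\xi)=n/2\quad\text{and}\quad
\big(\ini q(\xi)\big)^2=-\delta_n(\eta)/b(\eta)^n.
$$
The constant term of $q_y(\xi)$ is $p_y(\eta)\neq0$. As $n/2<n$, the
second equation gives
$$
\ini f_y(\xi)=2\,b(\eta)\,p_y(\eta)\ini q(\xi).
$$
The two branches over $\eta$ have the same $\ini q(\xi)$ up to sign, and
therefore
$$
\prod_{\xi\text{ over }\eta}\ini f_y(\xi)
=\pm4\,p_y(\eta)^2\,\delta_n(\eta)\,b(\eta)^{2-n}.
$$
So \eqref{hyp} holds for the factor $E_j$, with
$U=\Delta_{n_j,j}B_j^{2-n_j}$. With these choices \eqref{general} is the
stated formula.
\end{proof}

The \emph{dual curve} of a reduced plane curve $G=0$ is understood here
as the divisor in the dual plane defined by the discriminant of the
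restriction of $G$ to a variable line. As in \cite{EMS}, it thus
includes the lines dual to the singular points, with multiplicities. For
a $0$-cycle $Z=\sum m_z\,z$, put $Z^\vee:=\sum m_z\,z^\vee$, where
$z^\vee$ is the line dual to $z$.

\begin{corollary}[\cite{EMS}, Cor.~7.6]\label{dual}
Let $F(t)$ be as in Theorem~\ref{main}, and let $C_j$ and $C_A$ be the
curves $E_j=0$ and $A=0$. Then
$$
\lim_{t\to0}(C^\ast)^\vee=2\sum_{j=1}^mC_j^\vee+C_A^\vee
+2[E\cdot A]^\vee+\sum_{j=1}^m[\Delta_{n_j,j}\cdot E_j]^\vee
-\sum_{j=1}^m(n_j-2)[B_j\cdot E_j]^\vee.
$$
\end{corollary}

\begin{proof}
It is enough to show that the two sides cut the same divisor on
$o^\vee$, for a general point $o\in\mathbb P^2_k$. Choose coordinates
with $o=(0:1:0)$ and with $X_2=0$ a general line through $o$. Then $x$
is an affine coordinate on $o^\vee$, and neither side passes through the
point at infinity. Let $V(t)$ be the constant pencil of lines through
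$o$, so that $v=(1,x)$, $N=1$ and $W_g(v)=g_y$ for every $g$. The pencil
is nondegenerate on the components of $C(0)$, as $o\notin C(0)$.

The dual of a reduced curve $G=0$ missing $o$ is given on $o^\vee$ by
the discriminant $\Res(g,g_y)$. The limit of $(C^\ast)^\vee$ is defined
by the initial coefficient of the equation of $(C^\ast)^\vee$, and this
coefficient does not vanish identically on the general line $o^\vee$. So
the left side is given on $o^\vee$ by $\ini\Res(f,f_y)$, which is
$\chi([R^0_F(V)])$ up to a constant, by Lemma~\ref{special}. Likewise,
by \eqref{reschi}, $C_j^\vee$ and $C_A^\vee$ are given by
$\chi([R_{E_j}(V(0))])$ and $\chi([R_A(V(0))])$. Finally, $Z^\vee$ is
given by $\chi(Z)$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
The same calculation gives the other limit formula of \cite{EMS}, that
of Thm.~6.1. There $F_0=\prod P_i^{m_i}$ is arbitrary, with $P_i$
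irreducible, and $P_i\nmid F_1$ whenever $m_i>1$. Fix $i$, and put
$p:=p_i$, $\mu:=m_i$ and $b:=f_0/p^\mu$. Write $f=b(p^\mu+th)$, so that
$h|_{t=0}=f_1/b$. For a branch $\xi$ over a root $\eta$ of $p$,
$$
p(\xi)^\mu=-th(\xi)\quad\text{and}\quad
f_y(\xi)=b(\xi)\big(\mu\,p(\xi)^{\mu-1}p_y(\xi)+th_y(\xi)\big).
$$
If $\mu>1$, then $\ord p(\xi)=1/\mu$ and
$(\ini p(\xi))^\mu=-f_1(\eta)/b(\eta)$. So the first term in the bracket
has order less than $1$, and
$$
\prod_{\xi\text{ over }\eta}\ini f_y(\xi)\sim
p_y(\eta)^\mu\,b(\eta)\,f_1(\eta)^{\mu-1}\neq0.
$$
For $\mu=1$ this is immediate. Hence $C^\ast$ is geometrically reduced,
and for nondegenerate $V(0)$ Proposition~\ref{reduction} yields
$$
[R^0_F(V)]=\sum_im_i[R_{P_i}(V(0))]
+N\sum_{i<j}(m_i+m_j)[P_i\cdot P_j]
+N\sum_{m_i>1}(m_i-1)[F_1\cdot P_i].
$$
\end{remark}

\end{document}
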